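# A Short Proof of the Efficiency of Sharing Economy Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on a graph generate random amounts of a resource, and each agent passes its resource to the neighbors that have so far received the least relative to their endowments. Georgiadis, Iosifidis and Tassiulas proved that this policy is a) lexicographically fair, b) convergent to the sharing equilibrium, and c) stable against all coalitions. Their proof uses polymatroid theory, an inductive decomposition of the graph, and a supermartingale convergence theorem. We give a short proof that needs none of these. The equilibrium is read off from the partial derivatives of one function of the link weights. Convergence follows by running the policy and an equilibrium policy on the same input and expanding the square of their difference. Beyond calculus, only the strong law of large numbers is used. The argument also covers unbounded and dependent inputs, and agents who do not know their endowments.

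## 1. Introduction

### 1.1. Motivation

In a sharing economy network, users hand spare resources to their neighbors and hope to be served in return. Georgiadis, Iosifidis and Tassiulas (2017), hereafter GIT, showed that one local rule satisfies a central designer, selfish traders and coalitions at once: always serve the neighbor whose sharing ratio is currently smallest. A proof of their theorem has to settle three issues.

- **Existence of an equilibrium.** One needs an allocation in which trading partners have reciprocal ratios. GIT characterize the lexicographically optimal base of a polymatroid, and then peel off its lowest and highest levels by induction.
- **Fairness and stability.** This allocation must be compared with all policies, including those that store resources or whose averages oscillate. GIT begin by describing the achievable region through a submodular function.
- **Dynamics.** The rule must reach the equilibrium despite random inputs. GIT derive a drift inequality by summing over level sets, and apply the theorem of Robbins and Siegmund (1971).

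We show that each issue can be settled directly in a few lines.

### 1.2. Methodology and Contributions

We fix one sample path on which the input averages converge, and argue deterministically from then on.

**(i)** We place one nonnegative weight on each undirected link and minimize an entropy function, with no other constraint. The first-order conditions *are* the reciprocity relations between the ratios, so no decomposition of the graph is needed.

**(ii)** Fairness and stability each follow from one linear inequality at this equilibrium. These two arguments are known (see Section 5). Starting from the equilibrium lets us use them without describing the achievable region.

**(iii)** We compare the rule with the equilibrium policy *driven by the same input*, rather than with the limit point. Both policies are greedy, one for the current ratios and the other for the equilibrium ratios. This gives an inequality in every slot, and no conditional expectation is taken.

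Section 2 recalls the model, and Section 3 states the theorem and the four lemmas that make up its proof. Section 4 gives an example, Section 5 discusses earlier work, and Section 6 weakens the assumptions. The Appendix contains the complete proofs.

## 2. Model and Problem Statement

### 2.1. Notation and Model

A bar denotes a time average, $\bar X(t)=\frac1t\sum_{\tau=1}^tX(\tau)$, with $\bar X(0)=0$. Let $G=(\mathcal N,\mathcal E)$ be a connected undirected graph with $N\ge2$ nodes, and let $\mathcal N_i$ be the set of neighbors of $i$. In slot $t=1,2,\dots$, node $i$ generates an amount $D_i(t)\in[0,B]$. For each $i$ these amounts are i.i.d., and their mean $D_i>0$ is the *endowment* of $i$. By the strong law of large numbers, almost surely

$$\bar D_i(t)\to D_i\qquad\text{for all } i\in\mathcal N. \tag{1}$$

**We fix a sample path satisfying (1).** Everything below therefore holds on a single event of probability one, for all policies simultaneously.

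A *policy* $\pi$ chooses the amount $D^\pi_{ij}(t)\ge0$ that $i$ gives to $j\in\mathcal N_i$ in slot $t$. Storage is allowed, so the constraint is

$$\sum_{j\in\mathcal N_i}\bar D^\pi_{ij}(t)\le\bar D_i(t)\qquad\text{for all } i,t. \tag{2}$$

Node $j$ receives $R^\pi_j(t)=\sum_{i\in\mathcal N_j}D^\pi_{ij}(t)$. Its long-term received resource is $r^\pi_j=\liminf_t\bar R^\pi_j(t)$, and its *sharing ratio* is $\rho^\pi_j=r^\pi_j/D_j$.

### 2.2. Operating Frameworks

The three solution concepts are those of GIT.

#### 2.2.1. Fairness Framework

**Definition 1 (Lexicographic optimality).** Write $\boldsymbol x\succ\boldsymbol y$ if, once both vectors are sorted in nondecreasing order, they differ and $\boldsymbol x$ is larger at the first position where they do. Write $\boldsymbol x\succeq\boldsymbol y$ if $\boldsymbol x\succ\boldsymbol y$ or $\boldsymbol x=\boldsymbol y$. A policy $\pi$ is *lexicographically optimal* if $\boldsymbol\rho^{\pi}\succeq\boldsymbol\rho^{\pi'}$ for every policy $\pi'$.

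#### 2.2.2. Competitive Framework

Here a unit given to $j$ earns the giver a credit of $1/\rho_j^*$ units, so a selfish node serves only its neighbors of smallest ratio.

**Definition 2 (Sharing equilibrium).** A positive vector $\boldsymbol\rho^*$ and a policy $\pi^\circ$, whose quantities we mark with $\circ$, form a *sharing equilibrium* if every node $i$

- **(E1)** distributes its whole endowment: $\sum_{j\in\mathcal N_i}\bar D^\circ_{ij}(t)\to D_i$;
- **(E2)** gives only to nodes $j$ that minimize $\rho^*_j$ over $\mathcal N_i$;
- **(E3)** receives what it is entitled to: $\bar R_i^\circ(t)\to r_i^*:=D_i\rho_i^*$.

#### 2.2.3. Coalitional Framework

A *policy of a coalition* $\mathcal S\subseteq\mathcal N$ is a policy that uses only links with both ends in $\mathcal S$.

**Definition 3 (Strong stability).** A policy with long-term received vector $\boldsymbol r$ is *strongly stable* if no nonempty coalition $\mathcal S$ has a policy $\pi$ with $r_j^\pi\ge r_j$ for all $j\in\mathcal S$ and $r_j^\pi>r_j$ for some $j\in\mathcal S$.

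This is the stronger of the two stability notions of GIT, and it implies the other.

## 3. A Unifying Proof for the Three Frameworks

The policy $\pi^*$ of GIT is the following. Its quantities carry no superscript.

> **Algorithm 1 (Policy $\pi^*$).** For $t=0,1,2,\dots$:
> 1. Each node $j$ announces $\rho_j(t)=\bar R_j(t)/D_j$.
> 2. Each node $i$ gives all of $D_i(t+1)$ to the nodes $j$ that minimize $\rho_j(t)$ over $\mathcal N_i$, splitting it among them in any way.

**Theorem 1 (GIT, Theorem 1).** *A sharing equilibrium exists, and its ratio vector $\boldsymbol\rho^*$ is unique. Almost surely:*

- *Policy $\pi^*$ is lexicographically optimal.*
- *Under $\pi^*$, $\rho_i(t)\to\rho_i^*$ and $\bar R_i(t)\to r_i^*$ for every node $i$.*
- *Policy $\pi^*$ is strongly stable.*

We construct an equilibrium in Section 3.1, compare it with arbitrary policies in Section 3.2, and show in Section 3.3 that $\pi^*$ tracks it.

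### 3.1. Construction of the Equilibrium

**Lemma 1.** *There is a sharing equilibrium $(\boldsymbol\rho^*,\pi^\circ)$, depending only on $G$ and the endowments, in which each node $i$ gives away exactly $D_i(t)$ in slot $t$, and*

$$\rho_i^*\rho_j^*\ge1\ \text{ on every link } (i,j),\ \text{ with equality on the links that }\pi^\circ\text{ uses.} \tag{3}$$

Relation (3) also shows that credits are honored exactly. A unit given by $i$ earns $1/\rho_j^*\le\rho_i^*$, with equality under $\pi^\circ$. So $i$ earns credit at the largest possible rate, $D_i\rho_i^*$, and by (E3) this is the rate at which it is served.

### 3.2. Fairness and Stability of the Equilibrium

**Lemma 2.** *The ratio vector $\boldsymbol\rho^*$ of any sharing equilibrium satisfies $\boldsymbol\rho^*\succeq\boldsymbol\rho^\pi$ for every policy $\pi$.*

In the next two lemmas, $\boldsymbol\rho^*$ is the vector of Lemma 1.

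**Lemma 3.** *Every policy $\pi$ of a coalition $\mathcal S$ satisfies $\sum_{j\in\mathcal S}(r_j^\pi-r_j^*)/\sqrt{\rho_j^*}\le0$.*

### 3.3. Convergence to the Equilibrium

**Lemma 4.** *Under $\pi^*$, $\boldsymbol\rho(t)\to\boldsymbol\rho^*$.*

The reason is that the weighted squared distance between the cumulative receipts of $\pi^*$ and $\pi^\circ$ grows by at most $o(t)$ in slot $t$. The distance itself is therefore $o(t)$.

## 4. Numerical Example and Discussion

The proof of Lemma 1 produces link weights $w_{ij}\ge0$ for which the numbers $p_i=\sum_{j\in\mathcal N_i}w_{ij}/D_i$ satisfy $p_ip_j\ge1$ on all links, with equality where $w_{ij}>0$. Each node splits its resource in proportion to the weights, and $\rho_i^*=p_i^2$. One may read $p_i$ as the unit price of the resource of $i$, and $w_{ij}$ as the value that crosses the link in each direction.

Take the path on nodes $1,\dots,5$ with endowments $(1,1,3,1,9)$. The weights $(w_{12},w_{23},w_{34},w_{45})=(\frac12,\frac32,0,3)$ give $\boldsymbol p=(\frac12,2,\frac12,3,\frac13)$. The product $p_ip_j$ is $1$ on the three links of positive weight and $\frac32$ on the idle link. Hence

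$$\boldsymbol\rho^*=(\tfrac14,\,4,\,\tfrac14,\,9,\,\tfrac19),\qquad \boldsymbol r^*=(\tfrac14,\,4,\,\tfrac34,\,9,\,1).$$

The pairing of levels, which GIT establish on the way to Theorem 1, is here a by-product of (3). Nodes with ratio below $1$ are pairwise nonadjacent. Every node trades with a node of reciprocal ratio, so the set of ratio values is closed under $v\mapsto1/v$. Thus the $k$-th lowest level trades only with the $k$-th highest.

## 5. Literature Overview

### 5.1. Equilibrium and Game Theory Models

The static market was analyzed by Wu and Zhang (2007), who obtained the equilibrium and its reciprocal ratios from a bottleneck decomposition and maximum flows. Georgiadis et al. (2015) connected equilibrium, fairness and stability. Yan and Zhu (2019) supplied proofs for the bottleneck construction and derived its fairness from the characterization of Georgiadis et al. (2015). Chan and Xue (2024) treat a related bipartite market through density decompositions. Our proof uses no decomposition.

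Tsoukatos (2017) describes the market through the convex programs of Eisenberg and Gale (1959) and Shmyrev (2009). These range over directed allocations with endowment constraints. Their optimality conditions give (E2), but the reciprocity (3), on which the stability proof rests, takes a further argument. We use an entropy objective of Shmyrev's type with symmetric variables and no endowment constraints, which gives both at once.

This minimization problem is known in another field. It is a finite symmetric case of the logarithmic entropy-transport problem of Liero et al. (2018), with cost $0$ on links and $+\infty$ elsewhere, and (4) below corresponds to the optimality conditions in their Theorem 6.3. Baradat and Ventre (2022) relate the same penalty to matrix scaling. We apply it to the sharing market and prove what we need from scratch.

Lemma 2 is the tight-level-set argument from the theory of lexicographically optimal flows and bases (Megiddo 1974, Fujishige 1980). Lemma 3 is the classical proof that competitive allocations lie in the core (Debreu and Scarf 1963). The use of $\sqrt{\rho_i^*}$ as prices is taken from the proof of Theorem 5 of GIT.

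### 5.2. Dynamic Sharing Algorithms

With constant inputs, Algorithm 1 is the Frank–Wolfe method with step $1/t$ for a quadratic objective. Harb et al. (2023) analyze such iterations for lexicographically optimal bases. Random inputs have been handled by stochastic approximation, as in GIT, and by fluid limits, as in the study of least load routing by Alanyali and Hajek (1997).

Quadratic potentials for running averages go back at least to Blackwell (1956). Comparing two trajectories through an inequality such as (6) below is the standard contraction argument for monotone operators (Brézis 1973). What shortens the proof here is taking $\pi^\circ$, on the same input, as the second trajectory. Randomness then enters only through (1).

## 6. Concluding Remarks

The proof uses little about the inputs or about the accuracy of the announced ratios, so it gives more than Theorem 1.

**Corollary 1.** *The conclusions of Theorem 1 hold for all nonnegative input sequences satisfying (1), bounded or not. They continue to hold if the nodes announce, and act on, any values $\hat\rho_j(t)$ with $\hat\rho_j(t)-\rho_j(t)\to0$.*

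This covers, for example, stationary ergodic inputs with finite positive means and any dependence between nodes. It also covers nodes that do not know their endowments and announce $\bar R_j(t)/\bar D_j(t)$, with any value used while the denominator is zero. Indeed, $\bar R_j(t)$ is bounded by (1) and (2), and $\bar D_j(t)\to D_j>0$. GIT state this last variant in their concluding section and omit the proof because of its length.

## Appendix

### A.1. Proof of Lemma 1

Give each link a weight $w_{ij}=w_{ji}\ge0$. Put $s_i=\sum_{j\in\mathcal N_i}w_{ij}$ and $p_i=s_i/D_i$, and define

$$H(\boldsymbol w)=\sum_{i\in\mathcal N}\Big(s_i\ln\frac{s_i}{D_i}-s_i\Big),\qquad 0\ln0=0.$$

The function $H$ is continuous and tends to $+\infty$ as $\|\boldsymbol w\|\to\infty$, so it has a minimizer. Fix one.

The right derivative of $H$ in the weight of link $(i,j)$ is $\ln(p_ip_j)$, which is $-\infty$ when $p_ip_j=0$. At the minimizer this derivative is nonnegative, and it vanishes if $w_{ij}>0$. Hence

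$$p_ip_j\ge1\ \text{ on every link, with equality if } w_{ij}>0. \tag{4}$$

Every node lies on a link, so all $p_i$ and $s_i$ are positive.

Set $\rho_i^*=p_i^2$. Under $\pi^\circ$, let node $i$ give the fraction $w_{ij}/s_i$ of $D_i(t)$ to $j$. These fractions sum to one, so (E1) holds. Squaring (4) gives (3). By (3), all neighbors of $i$ have ratio at least $1/\rho_i^*$ and those it serves have exactly this ratio, so (E2) holds. Finally, by (1) and (4),

$$\bar R_j^\circ(t)\to\sum_{i\in\mathcal N_j}\frac{w_{ij}}{s_i}D_i=\sum_{i\in\mathcal N_j}\frac{w_{ij}}{p_i}=p_j\sum_{i\in\mathcal N_j}w_{ij}=p_j^2D_j,$$

which is (E3). ∎

### A.2. Proof of Lemma 2

Suppose $\boldsymbol\rho^\pi\ne\boldsymbol\rho^*$. Let

$$\theta=\min\{\rho_j^*:\rho_j^\pi\ne\rho_j^*\},\qquad \mathcal L=\{j:\rho_j^*\le\theta\},$$

and let $\mathcal N_{\mathcal L}$ be the set of nodes with a neighbor in $\mathcal L$. Only these nodes can give to $\mathcal L$, and by (E2) they give to no one else in equilibrium. Using (1) and (2) on the left, and (E1) and (E3) on the right,

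$$\sum_{j\in\mathcal L}r_j^\pi\le\liminf_t\sum_{j\in\mathcal L}\bar R_j^\pi(t)\le\sum_{i\in\mathcal N_{\mathcal L}}D_i=\sum_{j\in\mathcal L}r_j^*. \tag{5}$$

The vectors $\boldsymbol r^\pi$ and $\boldsymbol r^*$ differ on $\mathcal L$, so by (5) some $k\in\mathcal L$ has $\rho_k^\pi<\rho_k^*$. By the choice of $\theta$ we have $\rho_k^*=\theta$, and $\rho_j^\pi=\rho_j^*$ whenever $\rho_j^*<\theta$.

Let $m$ be the number of entries of $\boldsymbol\rho^*$ below $\theta$. Then $\boldsymbol\rho^\pi$ contains these $m$ entries and at least one more entry below $\theta$. After sorting, $\boldsymbol\rho^\pi$ is therefore at most $\boldsymbol\rho^*$ in the first $m$ positions and strictly smaller in position $m+1$. So $\boldsymbol\rho^*\succ\boldsymbol\rho^\pi$. ∎

### A.3. Proof of Lemma 3

Recall that $p_i=\sqrt{\rho_i^*}$, and that $1/p_j\le p_i$ on every link by (4). With (2) and (1), this gives

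$$\sum_{j\in\mathcal S}\frac{\bar R_j^\pi(t)}{p_j}=\sum_{i\in\mathcal S}\ \sum_{j\in\mathcal N_i\cap\mathcal S}\frac{\bar D_{ij}^\pi(t)}{p_j}\le\sum_{i\in\mathcal S}p_i\bar D_i(t)\to\sum_{i\in\mathcal S}p_iD_i=\sum_{i\in\mathcal S}\frac{r_i^*}{p_i}.$$

The lower limit of the left side is at least $\sum_{j\in\mathcal S}r_j^\pi/p_j$. ∎

### A.4. Proof of Lemma 4

Run $\pi^*$ and the policy $\pi^\circ$ of Lemma 1 on the same input. Put $\rho_j^\circ(t)=\bar R_j^\circ(t)/D_j$, so that $\boldsymbol\rho^\circ(t)\to\boldsymbol\rho^*$ by (E3). Let $\boldsymbol\Delta(t)=\boldsymbol R(t)-\boldsymbol R^\circ(t)$, and note that $|\Delta_j(t)|\le NB$.

In slot $t+1$ both policies distribute the same amounts $D_i(t+1)$. For any vector $\boldsymbol x$, the inner product of $\boldsymbol x$ with the vector of receipts is smallest when each node $i$ gives only to minimizers of $x_j$ over $\mathcal N_i$. Policy $\pi^*$ does this for $\boldsymbol x=\boldsymbol\rho(t)$, and by (E2) policy $\pi^\circ$ does it for $\boldsymbol x=\boldsymbol\rho^*$. Therefore

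$$\langle\boldsymbol\rho(t),\boldsymbol\Delta(t+1)\rangle\le0\le\langle\boldsymbol\rho^*,\boldsymbol\Delta(t+1)\rangle. \tag{6}$$

Define

$$V(t)=\sum_j\frac1{D_j}\Big(\sum_{\tau=1}^t\Delta_j(\tau)\Big)^2=t^2\sum_jD_j\big(\rho_j(t)-\rho_j^\circ(t)\big)^2.$$

Expanding the squares and applying (6),

$$\begin{aligned}V(t+1)-V(t)&=2t\,\langle\boldsymbol\rho(t)-\boldsymbol\rho^\circ(t),\boldsymbol\Delta(t+1)\rangle+\sum_j\frac{\Delta_j(t+1)^2}{D_j}\\&\le2t\,\langle\boldsymbol\rho^*-\boldsymbol\rho^\circ(t),\boldsymbol\Delta(t+1)\rangle+\sum_j\frac{\Delta_j(t+1)^2}{D_j}.\end{aligned} \tag{7}$$

The last line is $o(t)$, because $\boldsymbol\rho^\circ(t)\to\boldsymbol\rho^*$ and $\boldsymbol\Delta$ is bounded. Summing over the slots gives $V(t)/t^2\to0$. Hence $\boldsymbol\rho(t)-\boldsymbol\rho^\circ(t)\to\boldsymbol0$, and so $\boldsymbol\rho(t)\to\boldsymbol\rho^*$. ∎

### A.5. Proof of Theorem 1

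An equilibrium exists by Lemma 1. If two equilibria had different ratio vectors, Lemma 2 would make each vector $\succ$ the other, which is impossible. Lemma 4 is the convergence claim, and it gives $\boldsymbol\rho^{\pi^*}=\boldsymbol\rho^*$ and $\boldsymbol r^{\pi^*}=\boldsymbol r^*$. So $\pi^*$ is lexicographically optimal by Lemma 2. It is strongly stable because an improving coalition would make the sum in Lemma 3 positive. ∎

### A.6. Proof of Corollary 1

Lemmas 1–3 involve neither the bound $B$ nor the announcements, so only Lemma 4 needs attention. Inequality (6) now holds with $\hat{\boldsymbol\rho}(t)$ in place of $\boldsymbol\rho(t)$. Hence the bound (7) holds with $\boldsymbol\rho^*-\boldsymbol\rho^\circ(t)$ replaced by

$$\boldsymbol\rho^*-\boldsymbol\rho^\circ(t)+\boldsymbol\rho(t)-\hat{\boldsymbol\rho}(t),$$

which still tends to zero.

Let $a(t)=\sum_iD_i(t)$, so that $|\Delta_j(t)|\le a(t)$. By (1), $\sum_{t\le T}a(t)=O(T)$ and $a(t)=o(t)$. Thus $V(t+1)-V(t)\le c(t)\,a(t+1)$ for some nonnegative $c(t)=o(t)$, and

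$$V(T)\le\max_{t<T}c(t)\cdot\sum_{t\le T}a(t)=o(T^2).$$

The proof ends as before. ∎

## References

Alanyali M, Hajek B (1997) Analysis of simple algorithms for dynamic load balancing. *Math. Oper. Res.* 22(4):840–871.

Baradat A, Ventre E (2022) Convergence of the Sinkhorn algorithm when the Schrödinger problem has no solution. arXiv:2207.02977.

Blackwell D (1956) An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6(1):1–8.

Brézis H (1973) *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.* North-Holland.

Chan T-HH, Xue Q (2024) Symmetric splendor: Unraveling universally closest refinements and Fisher market equilibrium through density-friendly decomposition. arXiv:2406.17964.

Debreu G, Scarf H (1963) A limit theorem on the core of an economy. *Internat. Econom. Rev.* 4(3):235–246.

Eisenberg E, Gale D (1959) Consensus of subjective probabilities: The pari-mutuel method. *Ann. Math. Statist.* 30(1):165–168.

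Fujishige S (1980) Lexicographically optimal base of a polymatroid with respect to a weight vector. *Math. Oper. Res.* 5(2):186–196.

Georgiadis L, Iosifidis G, Tassiulas L (2015) Exchange of services in networks: Competition, cooperation, and fairness. *Proc. ACM SIGMETRICS.* arXiv:1504.02052.

Georgiadis L, Iosifidis G, Tassiulas L (2017) On the efficiency of sharing economy networks. arXiv:1703.09669. Journal version: *IEEE Trans. Netw. Sci. Eng.* 7(3):1094–1110, 2020. Our numbering and comparisons refer to the arXiv version.

Harb E, Quanrud K, Chekuri C (2023) Convergence to lexicographically optimal base in a (contra)polymatroid and applications to densest subgraph and tree packing. arXiv:2305.02987.

Liero M, Mielke A, Savaré G (2018) Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Invent. Math.* 211:969–1117. arXiv:1508.07941.

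Megiddo N (1974) Optimal flows in networks with multiple sources and sinks. *Math. Programming* 7:97–107.

Robbins H, Siegmund D (1971) A convergence theorem for non negative almost supermartingales and some applications. *Optimizing Methods in Statistics*, Academic Press, 233–257.

Shmyrev VI (2009) An algorithm for finding equilibrium in the linear exchange model with fixed budgets. *J. Appl. Ind. Math.* 3(4):505–518.

Tsoukatos KP (2017) Reciprocity-driven sparse network formation. arXiv:1705.10122.

Wu F, Zhang L (2007) Proportional response dynamics leads to market equilibrium. *Proc. ACM STOC*, 354–363.

Yan X, Zhu W (2019) A polynomial time algorithm for fair resource allocation in resource exchange. arXiv:1905.01670.
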